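\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage{amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bC}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\fra}{\mathfrak a}
\newcommand{\frc}{\mathfrak c}
\newcommand{\bfi}{\mathbf i}
\newcommand{\bfj}{\mathbf j}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\Tor}{Tor}
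\DeclareMathOperator{\im}{im}

\begin{document}

\title[The radical of the free alternative algebra]{The radical of the free alternative algebra in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The radical of the free alternative algebra of countable rank, which is nilpotent in characteristic $0$ by a theorem of Zel'manov and Shestakov, is shown to be nilpotent over every field whose characteristic lies outside a finite set of primes. Its index of nilpotency is bounded independently of the field.
\end{abstract}

\maketitle

\section{Introduction}

By Kleinfeld's theorem, a simple alternative algebra is either associative or a Cayley algebra over its center. The free alternative algebra $\cA_k$ over a field $k$ has, accordingly, two distinguished ideals: the associator ideal $\cD_k$, and the ideal $\cT_k$ of the identities of the split Cayley algebra. Their intersection
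\[
\cR_k=\cT_k\cap\cD_k
\]
measures how far the alternative laws are from implying all the identities common to both classes. In 1975, Shestakov \cite{Sh75} described the quasi-regular (or Zhevlakov) radical of $\cA_k$ in terms of this intersection (see \cite[Chapter 13]{ZSSS}).

Whether this radical is nilpotent is a classical question. For a finite number of generators, Shestakov \cite{Sh83} answered it in the affirmative. For infinitely many generators and characteristic $0$, Zel'manov and Shestakov \cite{ZS90} proved nilpotency by means of their classification of the prime alternative superalgebras. That classification was later extended to all characteristics \cite{Sh97}, with new examples in characteristic $3$. However, the reduction of questions about identities to superalgebras is not available in positive characteristic, and we know of no prime for which the radical has been proved to be nilpotent in infinite rank.

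\smallskip

It will be proved here (Theorem \ref{th:main}) that \emph{there are integers $p_0$ and $N$ such that, over any field of characteristic $p\ge p_0$, every product of $N$ elements of the radical of the free alternative algebra of countable rank is zero}. Table \ref{ta:known} places this among the earlier results. The bound $p_0$ is not computed, and the finitely many characteristics below it are not settled here.

\begin{table}[h!]
\begin{tabular}{c|c|c}
rank & characteristic & reference\\ \hline
finite & arbitrary & \cite{Sh83}\\
infinite & $0$ & \cite{ZS90}\\
infinite & $p\ge p_0$ & Theorem \ref{th:main}
\end{tabular}
\medskip
\caption{Nilpotency of the radical}\label{ta:known}
\end{table}

Reduction modulo $p$ transfers only finitely many identities at a time, so the result is not a formal consequence of \cite{ZS90}. For a fixed $p$, the ideal $\cR_k$ has elements of arbitrarily large degree. A priori these need not lift to characteristic $0$, nor follow from multilinear identities.

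They will be controlled by a central polynomial which annihilates all of $\cT_k$ modulo a fixed finite set of identities. Its construction combines Kuperberg's diagrams for $G_2$ \cite{Ku96}, the invariant theory of Schwarz \cite{Sch88} and of Zubkov and Shestakov \cite{ZuS18}, and the absorption of traces by alternating polynomials, due to Razmyslov and Zubrilin \cite{Ra94,Zu95}. In this way $\cR_k$ is seen to be solvable. A further step is needed, since solvable alternative algebras may fail to be nilpotent \cite{Do60}.

\smallskip

That step is taken first, in Section 2. In Section 3 the relations among the invariants of $G_2$ will be presented uniformly in the characteristic. The central polynomial is constructed in Section 4, and Section 5 contains the proof of the main result.

\smallskip

Algebras will be unital. For a commutative ring $\Phi$, the free alternative algebra on $x_1,x_2,\ldots$ is $\cA_\Phi=\cA_\bZ\otimes\Phi$, and $\bO_\Phi$ is the split Cayley algebra, with trace $t$ and norm $n$. The ideal $\cT_k$ is the kernel of the homomorphism $\cA_k\to\bO_k\otimes k[\xi]$ which takes the $x_i$ to generic octonions, whose coordinates are independent indeterminates $\xi$. We write $x\circ y=xy+yx$ and $(x,y,z)=(xy)z-x(yz)$. A product of two ideals of an alternative algebra is an ideal, and the derived powers of an ideal $I$ are $I^{(0)}=I$, $I^{(s+1)}=I^{(s)}I^{(s)}$.

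A statement holds \emph{for almost all $p$} if it holds over all fields $k$ of sufficiently large characteristic. Finitely many equalities in $\cA_\bQ$, or in $\bO_\bQ\otimes\bQ[\xi]$, are valid over some ring $\bZ[1/m]$, and hence for almost all $p$.

\section{Multiplication operators and solvable ideals}

In this section $B$ is an alternative algebra over a field of characteristic $\ne2,3$, with associator ideal $\cD(B)$. Let $U$ be the subalgebra of $\End(B)$ generated by the left and right multiplications $l_x$ and $r_x$, and put $P_{x,y}(z)=(x,y,z)$. The following standard identities \cite{ZSSS} will be used:
\begin{equation}\label{eq:ops}
\begin{gathered}
P_{x,y}=-P_{y,x}=[l_x,r_y]=[r_x,l_y],\\
l_{xy}=l_xl_y+P_{x,y},\qquad r_{xy}=r_yr_x-P_{x,y},\qquad l_{xyx}=l_xl_yl_x.
\end{gathered}
\end{equation}
In particular,
\begin{equation}\label{eq:ops2}
\begin{aligned}
l_{x\circ y}&=l_x\circ l_y,&\qquad l_{[x,y]}&=[l_x,l_y]+2P_{x,y},\\
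r_{x\circ y}&=r_x\circ r_y,& r_{[x,y]}&=-[r_x,r_y]-2P_{x,y}.
\end{aligned}
\end{equation}
Moreover, $l_{[x,y]}-r_{[x,y]}-3P_{x,y}$ is a derivation, and $6(x,y,z)$ is the Jacobian $[[x,y],z]+[[y,z],x]+[[z,x],y]$.

\begin{lemma}\label{le:span}
Let $f$ be a multilinear polynomial, and let $y,z$ be new variables. The ideal of $B$ generated by the values of $f$ is spanned by the values of $y(fz)$.
\end{lemma}
\begin{proof}
Let $W_0$ be the span of the values of $f$, and let $W_j$ be the span of the elements obtained by applying at most $j$ multiplication operators to $W_0$. Each $W_j$ is invariant under derivations. By the formulas above, the commutator of two multiplication operators is the sum of a derivation, a left multiplication and a right multiplication.

Thus, in a product of $j$ operators applied to an element of $W_0$, the factors may be permuted modulo $W_{j-1}$. If two of them are left multiplications, or two are right multiplications, \eqref{eq:ops2} then shows that the result lies in $W_{j-1}$. By induction, each $W_j$ is contained in the span of $l_Br_BW_0$.
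\end{proof}

\medskip

For an ideal $I$ of $B$, denote by $U(I)$ the ideal of $U$ generated by $l_I$ and $r_I$. Let us compute in $\bar U=U/U(I^2)$. For $i,j\in I$, \eqref{eq:ops} gives
\begin{equation}\label{eq:e}
e_{i,j}:=l_il_j=r_ir_j=-[l_i,r_j]=-e_{j,i}.
\end{equation}

\begin{lemma}\label{le:e}
The elements $e_{i,j}$ are central in $\bar U$, and the ideal they generate contains the image of $U(I)^3$.
\end{lemma}
\begin{proof}
For $x\in B$ we have $e_{x\circ i,i}=l_xl_i^2+l_{ixi}=0$. Linearization gives $e_{x\circ i,j}=e_{i,x\circ j}$, and so
\[
[l_x,l_il_j]=l_{x\circ i}l_j-l_il_{x\circ j}=0.
\]
In the same way $[r_x,r_ir_j]=0$.

Next, $l_il_x=l_{x\circ i}-l_xl_i$ and $l_ir_x=r_xl_i+l_{ix}-l_il_x$. Hence $l_I\bar U\subseteq\bar Ul_I$ and, symmetrically, $r_I\bar U\subseteq\bar Ur_I$. Among three operators taken from $l_I\cup r_I$, two are of the same kind, and the second assertion follows.
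\end{proof}

Since the operators $l_i$ anticommute, it is convenient to collect several elements of $I$ into a single odd element, as is customary when working with superalgebras.

\begin{lemma}\label{le:odd}
If the characteristic is $0$ or at least $11$, then
\[
U(I)^{15}\,U\bigl(\cD(B)\bigr)\subseteq U(I^2).
\]
\end{lemma}
\begin{proof}
Take $i_1,\ldots,i_{10}\in I$. Let $\Gamma$ be the Grassmann algebra on $\theta_1,\ldots,\theta_{10}$, and form the ordinary tensor product $\bar U\otimes\Gamma$. For $\bfj=\sum j_s\otimes\theta_s$ with $j_s\in I$, put $l_\bfj=\sum l_{j_s}\otimes\theta_s$, and define $r_\bfj$ and $P_{x,\bfj}$ likewise. Set
\[
\bfi=\sum i_s\otimes\theta_s,\qquad \lambda=l_\bfi,\qquad \rho=r_\bfi.
\]
By \eqref{eq:e} and Lemma \ref{le:e}, the element $\lambda l_\bfj=\rho r_\bfj$ is central for every $\bfj$. In particular $\epsilon=\lambda^2$ is central, and
\[
\rho^2=\epsilon,\qquad \lambda\rho+\rho\lambda=-\epsilon.
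\]
Hence $w=[\lambda,\rho]$ anticommutes with $\lambda$ and $\rho$, and
\[
2\lambda\rho=w-\epsilon,\qquad 2\rho\lambda=-w-\epsilon,\qquad w^2=-3\epsilon^2.
\]

For $x\in B$, write $P_x=P_{x,\bfi}=[l_x,\rho]=[r_x,\lambda]$. As $\rho^2$ and $\lambda^2$ are central, $P_x$ anticommutes with $\rho$ and $\lambda$. By \eqref{eq:ops}, $\lambda l_x=l_{\bfi x}+P_x$ and $\rho r_x=r_{x\bfi}+P_x$. Multiplying on the left by $\lambda$ and $\rho$ respectively, we get
\begin{equation}\label{eq:lx}
\epsilon l_x=\alpha_x+\lambda P_x,\qquad \epsilon r_x=\beta_x+\rho P_x,
\end{equation}
with $\alpha_x$ and $\beta_x$ central.

Let $z=[x,y]$. Then \eqref{eq:ops2} and \eqref{eq:lx} yield
\[
\begin{split}
\epsilon^2l_z&=[\lambda P_x,\lambda P_y]+2[\lambda P_x,\rho P_y]\\
&=-\epsilon(P_xP_y-P_yP_x)-2\lambda\rho P_xP_y+2\rho\lambda P_yP_x\\
&=-w(P_xP_y+P_yP_x).
\end{split}
\]
Therefore $\epsilon^2l_z=\epsilon\alpha_z+\epsilon\lambda P_z$ anticommutes with $\lambda$ and with $\rho$. The first fact gives $2\epsilon\alpha_z\lambda=0$, so $\epsilon^2\alpha_z=0$. The second one now gives
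\[
0=\epsilon^2(\lambda P_z\rho+\rho\lambda P_z)=-\epsilon^2wP_z,
\]
and multiplication by $w$ shows that $\epsilon^4P_z=0$. By \eqref{eq:lx}, $\epsilon^5l_z=0$. Passing to the opposite algebra, $\epsilon^5r_z=0$ too.

Now $\epsilon^5=10!\,e\otimes\theta_1\cdots\theta_{10}$, where $e=e_{i_1,i_2}\cdots e_{i_9,i_{10}}$. Hence $el_z=er_z=0$ for every commutator $z$. Since $e$ is central, \eqref{eq:ops} shows that $\{z\in B: el_z=er_z=0\}$ is an ideal. It contains the commutators, so it contains $\cD(B)$. Lemma \ref{le:e} completes the proof.
\end{proof}

The next result is close to Pchelintsev's theorem that the square of a solvable alternative algebra is nilpotent \cite{Pc84}.

\begin{proposition}\label{pr:solvable}
Assume that the characteristic is $0$ or at least $11$. Let $I\subseteq\cD(B)$ be an ideal of $B$ with $I^{(s)}=0$. Then $I$ is nilpotent, of index bounded in terms of $s$ only.
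\end{proposition}
\begin{proof}
Lemma \ref{le:odd} gives $U(I^{(j)})^{16}\subseteq U(I^{(j+1)})$ for all $j$, so $U(I)^M=0$ with $M=16^s$. A binary tree with $2^M$ leaves has a leaf at depth at least $M$. Hence any product of $2^M$ elements of $I$ lies in $U(I)^MB=0$.
\end{proof}

\section{Relations among the invariants of $G_2$}

Assume that $2$ is invertible. Let $V$ be the space of trace zero octonions and $G$ the automorphism group of $\bO$. On $V$ there are the invariant forms
\[
g(a,b)=t(ab),\quad \varphi(a,b,c)=g(a,[b,c]),\quad \psi(a,b,c,d)=g\bigl(a,(b,c,d)\bigr).
\]
The first is symmetric and nondegenerate, and the other two are alternating.

Given a finite set $Y$ of labels, let $\cF_\Phi[Y]$ be the polynomial algebra on symmetric symbols $g_{ab}$ and alternating symbols $\varphi_{abc}$, $\psi_{abcd}$, with indices in $Y$. Evaluation is a homomorphism
\[
\pi:\cF_\Phi[Y]\longrightarrow\Phi[V^Y],
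\]
and the elements of its kernel will be called \emph{relations}. Let $\cF_\Phi(Y)$ be the multilinear part of $\cF_\Phi[Y]$, in which each label occurs exactly once. Let $\Inv_k(Y)$ be the space of multilinear invariants on $V^Y$ over a field $k$. A \emph{specialization} of a multilinear expression is obtained by renaming its labels, with repetitions allowed.

\smallskip

The following known results will be needed.
\begin{itemize}
\item[(A)] Over an infinite field of characteristic $\ne2$, the image of $\pi$ is the whole algebra of $G$-invariants, and $\dim\Inv_k(Y)$ does not depend on the field \cite{Sch88,ZuS18}.
\smallskip
\item[(B)] In characteristic $\ne2$, the exterior powers of $V$ have good filtrations \cite{ZuS18}. Hence so do their tensor products, which therefore have no higher $G$-cohomology \cite[Chapter II.4]{Ja03}.
\smallskip
\item[(C)] A trivalent graph drawn in a disc, possibly with crossings and with its ends on the boundary labelled by $Y$, determines an element of $\Inv_\bQ(Y)$: place $\varphi$ at each vertex and contract along the edges. There are finitely many linear relations, among graphs with at most five ends, which remove a crossing or an internal face with at most five sides. Applied locally, they reduce any graph to a combination of \emph{non-elliptic} graphs, that is, planar graphs with no such faces. The non-elliptic graphs give a basis of $\Inv_\bQ(Y)$ (\cite{Ku96}, see also \cite{We07}).
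\end{itemize}

\begin{theorem}\label{th:relations}
There is a finite set of multilinear relations with integer coefficients whose specializations generate the kernel of $\pi$ on $\cF_k[Y]$, for almost all $p$ and all $Y$. The excluded primes do not depend on $Y$.
\end{theorem}
\begin{proof}
Consider first the field $\bQ$. With $E=\bQ^Y$, the algebra $\cF=\cF_\bQ[Y]$ is the symmetric algebra of $W=S^2E\oplus\bigwedge^3E\oplus\bigwedge^4E$. The space of minimal generators of $\ker\pi$ is $\Tor_1^{\cF}(\bQ,\im\pi)$. By the Koszul complex, it is a subquotient of $W\otimes\im\pi$, functorially in $E$. The Schur functors occurring in $\im\pi$ have at most $7$ rows, so those in this subquotient have at most $11$ rows. They are thus all detected for $\dim E=11$, where $\ker\pi$ is finitely generated. Hence there is an integer $d\ge8$ such that $\ker\pi$ is generated in degrees at most $d$, for all $Y$. (The degree counts the occurrences of labels.)

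\smallskip

Let $\Phi=\bZ[1/m]$, with $m$ even. Let $M(Y)$ be the quotient of $\cF_\Phi(Y)$ by the span of the products $\sigma\mu$, where $\sigma$ is a multilinear relation in at most $d$ labels and $\mu$ is a multilinear monomial in the remaining ones. Then $M(Y)\otimes\bQ=\Inv_\bQ(Y)$. Choose $m$ so that:
\begin{itemize}
\item for $|Y|\le d+8$, the module $M(Y)$ is torsion free, and so is a lattice in $\Inv_\bQ(Y)$;
\item the contractions $\kappa_{ab}$ of two arguments by means of $g$ map these lattices into one another;
\item the relations in (C), and an expression of $\psi$ by graphs, have their coefficients in $\Phi$.
\end{itemize}

The contractions can now be defined on every $M(Y)$. Write a monomial as $\mu=\mu'\mu''$, where $\mu'$ is the product of the one or two symbols in which $a$ or $b$ occurs, and put
\[
\kappa_{ab}(\mu)=\kappa_{ab}(\mu')\mu''\in M(Y\setminus\{a,b\}).
\]
This map is compatible with $\pi$. It also satisfies $\kappa_{ab}(\nu\nu')=\kappa_{ab}(\nu)\nu'$ whenever $a$ and $b$ are among the labels of $\nu$.

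To compute $\kappa_{ab}(\sigma\mu)$, with $\sigma$ as above, it is therefore enough to keep $\sigma$ and at most two symbols of $\mu$. These involve at most $d+8$ labels, so the result is $0$ by the choice of $m$. Thus $\kappa_{ab}$ is well defined on $M(Y)$. Two contractions on disjoint pairs of labels commute, because they affect at most four symbols, that is, at most $16\le d+8$ labels. For the same reason $\kappa_{ab}(g_{ab})=7$, and $\kappa_{ab}(g_{bc}\nu)$ is $\nu$ with its label $a$ renamed $c$.

Consequently, each graph with ends $Y$ defines an element of $M(Y)$. Disjoint union corresponds to product, and joining two ends corresponds to contraction. The relations in (C) hold in the torsion free modules $M(Y)$ with $|Y|\le5$, so they also hold when inserted in any larger graph. Hence $M(Y)$ is spanned by the non-elliptic graphs, whose number is $\dim\Inv_\bQ(Y)$.

Let $k$ be a field whose characteristic does not divide $m$. It may be assumed to be algebraically closed. By (A), the map
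\begin{equation}\label{eq:multilinear}
M(Y)\otimes k\longrightarrow\Inv_k(Y)
\end{equation}
is onto, and by comparison of dimensions it is bijective.

\smallskip

Finally, let $f\in\cF_k[Y]$ be a relation of multidegree $(q_1,\ldots,q_s)$. Put $q=\sum q_i$ and identify $V$ with $V^*$. For each $q_i>0$, Koszul duality \cite{PP05} provides the exact sequence
\[
0\to\textstyle\bigwedge^{q_i}V\to\cdots\to\bigoplus_{a+b=q_i-2}V^{\otimes a}\otimes\bigwedge^2V\otimes V^{\otimes b}\to V^{\otimes q_i}\to S^{q_i}V\to0,
\]
in which all terms but the last are sums of tensor products of exterior powers. The tensor product of these resolutions is a finite resolution
\[
\cdots\to C_1\to C_0=V^{\otimes q}\to S^{q_1}V\otimes\cdots\otimes S^{q_s}V\to0.
\]
Here $C_1$ is the direct sum of the images of the operators $1-\tau$, where $\tau$ runs over the adjacent transpositions in the Young subgroup $S_{q_1}\times\cdots\times S_{q_s}$. By (B) and dimension shifting, the sequence remains exact on taking $G$-invariants.

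Now $f$ is the specialization of a multilinear element $\tilde f$ in $q$ labels, and $\pi(\tilde f)\in C_0^G$ has zero image in the last term. By exactness and (A),
\[
\pi(\tilde f)=\sum_\tau(1-\tau)\pi(h_\tau)
\]
for some multilinear elements $h_\tau$. Since \eqref{eq:multilinear} is injective, $\tilde f-\sum(1-\tau)h_\tau$ is a combination of the products $\sigma\mu$. Specialization annihilates each $(1-\tau)h_\tau$. So it suffices to take generators of the $\Phi$-modules of multilinear relations in at most $d$ labels, and to clear denominators.
\end{proof}

\medskip

A \emph{trace polynomial} is a linear combination of formal expressions
\[
t(m_1)\cdots t(m_r)\,m_0,
\]
where the $m_j$ are nonassociative monomials and only $m_0$ is allowed to be $1$. The symbols $t(m)$ are regarded as independent central indeterminates.

\begin{corollary}\label{co:traces}
There is a finite set $\Sigma$ of multilinear trace identities of $\bO_\bQ$ with the following property, for almost all $p$. In the algebra of trace polynomials over $k$, every ordinary polynomial which vanishes on generic octonions lies in the ideal generated by the specializations of the elements of $\Sigma$.
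\end{corollary}
\begin{proof}
Put $\bar x_i=x_i-\frac12t(x_i)$, and interpret the symbols as the trace polynomials
\[
\begin{gathered}
g_{ij}=t(x_ix_j)-\tfrac12t(x_i)t(x_j),\qquad \varphi_{ijl}=t(x_i[x_j,x_l]),\\
\psi_{hijl}=t\bigl(x_h(x_i,x_j,x_l)\bigr).
\end{gathered}
\]
On $\bO$ these are the values of $g$, $\varphi$ and $\psi$ at the $\bar x_i$. With an extra label $0$, interpret $g_{0i}$, $\varphi_{0ij}$ and $\psi_{0ijl}$ as
\begin{equation}\label{eq:vectors}
\bar x_i,\qquad [x_i,x_j],\qquad (x_i,x_j,x_l).
\end{equation}
Let $\Sigma$ consist of the following identities:
\begin{itemize}
\item the symmetry and skew-symmetry of all these expressions;
\item for each product of two elements \eqref{eq:vectors} in disjoint variables, an identity which writes it as a combination of $1$ and of the elements \eqref{eq:vectors}, with coefficients that are polynomials in $g,\varphi,\psi$ (it exists by (A));
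\item the relations in Theorem \ref{th:relations}, both with all their labels different from $0$, and with any one label replaced by $0$.
\end{itemize}

Modulo the identities of the first two kinds, a polynomial $f(x_1,\ldots,x_q)$ can be written as a sum of terms $\omega(h_\omega+h'_\omega)$. Here $\omega$ runs over the monomials in the $t(x_i)$, $h_\omega\in\cF_k[\{1,\ldots,q\}]$, and $h'_\omega\in\cF_k[\{0,\ldots,q\}]$ has degree one in the label $0$.

Suppose that $f$ vanishes on generic octonions. As $\bO_k=k\oplus V$, each $h_\omega$ and each $h'_\omega$ is then a relation. By Theorem \ref{th:relations}, it is a combination of products of monomials by specializations of the chosen relations. In each such product the label $0$ occurs at most once, so the product is a multiple of a specialized identity of the third kind.
\end{proof}

\section{A central polynomial}

The polynomial $\gamma=[[w_1,w_2],w_3]\circ[w_4,w_5]$ takes scalar values on $\bO_\bQ$, not all of them zero. If $t(v)=0$, then $x\circ v-t(x)v$ is a scalar, so that $t(x)[v,w]=[x\circ v,w]$. Hence $t(x)\gamma$ coincides on $\bO_\bQ$ with an ordinary polynomial.

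Take eight copies $\gamma_1,\ldots,\gamma_8$ of $\gamma$ in disjoint variables. There is then a multilinear polynomial $c$ in $56$ variables, with integer coefficients, such that on $\bO_\bQ$
\[
c=\det\bigl(t(y_iz_j)\bigr)_{1\le i,j\le8}\ \gamma_1\cdots\gamma_8.
\]
As a function on $\bO_\bQ$, it is nonzero, scalar valued, alternating in the $y_i$, and alternating in the $z_j$.

For any algebra $B$, regard $c$ as a linear map $B^{\otimes56}\to B$. Given $x\in B$, let $\delta_x$ be $\frac14$ times the sum of the operators $l_x$ acting on the eight tensor factors that correspond to the $y_i$. Define $\delta'_x$ in the same way with the $z_j$. Every $\delta_x$ commutes with every $\delta'_{x'}$. The operator $l_x$ on $\bO_\bQ$ has trace $4t(x)$, so on $\bO_\bQ$
\begin{equation}\label{eq:absorb}
c\,\delta_x=c\,\delta'_x=t(x)\,c.
\end{equation}

Therefore $\bO_\bQ$ satisfies the following finitely many ordinary multilinear identities:
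\begin{subequations}\label{eq:S}
\begin{gather}
[c,x]=0,\qquad (c,x,x')=0,\label{eq:Sa}\\
c\,\delta_x=c\,\delta'_x,\qquad c\,\delta_x\delta_{x'}=c\,\delta_{x'}\delta_x,\label{eq:Sb}\\
\sum\alpha\,(c\,\delta_{m_1}\cdots\delta_{m_r})\,m_0=0.\label{eq:Sc}
\end{gather}
\end{subequations}
There is one identity \eqref{eq:Sc} for each element $\sum\alpha\,t(m_1)\cdots t(m_r)m_0$ of $\Sigma$.

\begin{proposition}\label{pr:annihilates}
For almost all $p$, any alternative $k$-algebra $B$ which satisfies \eqref{eq:S} satisfies $cf=0$ for all $f\in\cT_k$, the variables of $c$ and $f$ being independent.
\end{proposition}
\begin{proof}
Let $E=B^{\otimes56}$, and let $\Delta$ be the subalgebra of $\End(E)$ generated by the $\delta_x$. Consider the subspace
\[
J=\Bigl\{\sum\eta_i\otimes b_i\in\Delta\otimes B:\ \sum c(\eta_ie)\,b_i=0\ \text{for all }e\in E\Bigr\}.
\]
It is invariant under right multiplication by $\Delta$ and, because of \eqref{eq:Sa}, under multiplication by $B$ on both sides. If $\sum\eta_i\otimes b_i\in J$, then \eqref{eq:Sb} gives
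\[
\sum c(\delta_x\eta_ie)\,b_i=\sum c(\delta'_x\eta_ie)\,b_i=\sum c(\eta_i\delta'_xe)\,b_i=0.
\]
Thus $J$ is an ideal. It contains the elements $[\delta_x,\delta_{x'}]\otimes1$, so the image of $\Delta\otimes1$ lies in the center of $(\Delta\otimes B)/J$.

Given $b=(b_1,b_2,\ldots)$ in $B$, there is then a homomorphism from the algebra of trace polynomials to $(\Delta\otimes B)/J$ such that
\[
x_i\mapsto1\otimes b_i,\qquad t(m)\mapsto\delta_{m(b)}\otimes1.
\]
By \eqref{eq:Sc}, it annihilates the specializations of the elements of $\Sigma$. Corollary \ref{co:traces} gives $1\otimes f(b)\in J$, which is the assertion.
\end{proof}

\medskip

Let $\cC_k$ be the ideal of $\cA_k$ generated by the values of $c$. It remains to show that this ideal is large, and this is needed only in characteristic $0$.

\begin{proposition}\label{pr:large}
There is an integer $r$ such that $\cD_\bQ^{(r)}\subseteq\cC_\bQ+\cT_\bQ$.
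\end{proposition}
\begin{proof}
Let $\cG=\cA_\bQ/\cT_\bQ\subseteq\bO_\bQ\otimes\bQ[\xi]$ be the algebra of generic octonions, and let $D$ be its associator ideal. By (A), the algebra of invariants $\cI=\bQ[\xi]^G$ is generated by $t(\cG)$. Hence, by \eqref{eq:absorb}, the span $\frc$ of the values of $c$ on $\cG$ is an ideal of $\cI$. Let $\fra$ be the ideal of $\cI$ generated by $t(D)$. We claim that
\begin{equation}\label{eq:nullstellensatz}
\fra^e\subseteq\frc\quad\text{for some }e.
\end{equation}

Both sides are polynomial functors of the span of the generators. As $\dim\bO_\bQ=8$, the Schur functors in $\bQ[\xi]$ have at most eight rows. So it is enough to prove \eqref{eq:nullstellensatz} for eight generators.

Take a point of $\bO_\bC^8$ where $\frc$ vanishes, and let $H$ be the subalgebra generated by its components. Then $c$ vanishes on $H$, so $H\ne\bO_\bC$. The radical $H\cap H^\perp$ of the trace form on $H$ is an ideal, and the quotient is a composition algebra of dimension less than $8$. By Hurwitz's theorem this quotient is associative. Hence $\cD(H)\subseteq H^\perp$, and $\fra$ vanishes at the point. The Nullstellensatz gives $\fra^e\subseteq\frc\,\bQ[\xi]$ for some $e$, and the Reynolds operator yields \eqref{eq:nullstellensatz}.

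For $u\in D$,
\[
u^2=t(u)u-\tfrac12\bigl(t(u)^2-t(u^2)\bigr)\in\fra\cG.
\]
So the image of $D$ in $\cI\cG/\fra\cG$ is anticommutative and alternative. In such an algebra $(xy)z$ is an alternating function. Then $((xy)z)w=(zw)(xy)$ is alternating in $x,y,z$ and in $z,w$, and hence in all four arguments. Interchanging the two pairs gives $(xy)(zw)=(zw)(xy)=-(xy)(zw)$, so this product is zero.

Thus $D^{(2)}\subseteq\fra\cG$, and $D^{(2+j)}\subseteq\fra^{2^j}\cG\subseteq\frc\cG$ as soon as $2^j\ge e$.
\end{proof}

\section{The radical of the free alternative algebra}

From characteristic $0$ we shall use that $\cR_\bQ=\cT_\bQ\cap\cD_\bQ$ is nilpotent. Indeed, it is the radical of $\cA_\bQ$ \cite{Sh75}, and this radical is nilpotent by \cite{ZS90}.

\begin{theorem}\label{th:main}
There are integers $p_0$ and $N$ such that, for any field $k$ of characteristic $p\ge p_0$, the quasi-regular radical of $\cA_k$ is $\cR_k$, and every product of $N$ of its elements is zero.
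\end{theorem}
\begin{proof}
Take $r$ as in Proposition \ref{pr:large}. By Lemma \ref{le:span}, there is a multilinear polynomial $u$ with integer coefficients whose values span $\cD_k^{(r)}$ over any field of characteristic $\ne2,3$. It is the balanced product of $2^r$ copies of $y((x_1,x_2,x_3)z)$ in disjoint variables. Write $u=u'+u''$, with multilinear $u'\in\cC_\bQ$ and $u''\in\cT_\bQ$.

Let $\cS_k$ be the ideal of $\cA_k$ generated by the values of $u''$ and of the polynomials in \eqref{eq:S}. It is defined for $k=\bQ$ and for almost all $p$. Proposition \ref{pr:annihilates}, applied to $\cA_k/\cS_k$, and the equality $u=u'+u''$ show that for almost all $p$
\[
\cC_k\cT_k\subseteq\cS_k,\qquad \cD_k^{(r)}\subseteq\cC_k+\cS_k.
\]
Therefore $\cR_k^{(r+1)}\subseteq(\cC_k+\cS_k)\cT_k\subseteq\cS_k$, and
\begin{equation}\label{eq:SD}
\cR_k^{(r+2)}\subseteq\cS_k\cD_k.
\end{equation}

Over $\bQ$ we have $\cS_\bQ\subseteq\cT_\bQ$, so $\cS_\bQ\cD_\bQ\subseteq\cR_\bQ$, and $(\cS_\bQ\cD_\bQ)^{(s)}=0$ for some $s$. By Lemma \ref{le:span}, the ideal $(\cS_k\cD_k)^{(s)}$ is spanned by the values of finitely many multilinear polynomials with rational coefficients, which do not depend on $k$. They are zero in $\cA_\bQ$, and hence in $\cA_k$ for almost all $p$. Together with \eqref{eq:SD}, this gives
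\[
\cR_k^{(r+s+2)}=0
\]
for almost all $p$. Since $\cR_k\subseteq\cD_k$, Proposition \ref{pr:solvable} shows that $\cR_k$ is nilpotent, of index bounded in terms of $r+s$.

In particular, $\cR_k$ is contained in the radical. Conversely, let $a$ be in the radical. Then $a\in\cD_k$, because the free associative algebra $\cA_k/\cD_k$ has zero radical. Let $x$ be a generator which does not occur in $a$. The element $1+ax$ is invertible, so its norm on generic octonions, $1+t(ax)+n(a)n(x)$, is a unit of $k[\xi]$, that is, a constant. Its part of degree one in $x$ is $t(ax)$, which must vanish. The trace form is nondegenerate, so $a\in\cT_k$.
\end{proof}

\medskip

For an alternative $k$-algebra $B$, let $\cT(B)$ be the ideal generated by the values of the elements of $\cT_k$. A variety is \emph{verbally prime} if the product of two nonzero T-ideals of its free algebra of countable rank is never zero.

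\begin{corollary}
Let $k$ be a field of characteristic $p\ge p_0$. In any alternative $k$-algebra $B$, every product of $N$ elements of $\cT(B)\cD(B)$ is zero. In particular, a verbally prime variety of alternative $k$-algebras either is associative or satisfies all the identities in $\cT_k$.
\end{corollary}
\begin{proof}
Finitely many elements of $\cT(B)\cD(B)$ always lie in the image of $\cT_k\cD_k\subseteq\cR_k$ under a suitable homomorphism $\cA_k\to B$. This proves the first assertion. In the free algebra of a verbally prime variety, a nilpotent T-ideal is zero. So there $\cT(B)\cD(B)=0$, and one of the two factors vanishes.
\end{proof}

\begin{remark}
Section 2 excludes only the primes up to $7$. The remaining excluded primes come from the denominators of finitely many identities over $\bQ$: those chosen in Sections 3 and 4, and those provided by the theorem of Zel'manov and Shestakov. The proof makes no assertion about these primes. For those that are at least $11$, Proposition \ref{pr:solvable} reduces the question to the solvability of $\cR_k$.
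\end{remark}

\end{document}
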